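\documentclass[twocolumn,aps,prl,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Boundary-free window measurements in random systems at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Window data of spin glasses have been reported to fall on one curve of
susceptibility against correlation length.
The evidence is numerical and relies on a buffer of discarded spins.
We prove such a collapse after replacing the arithmetic mean over replica
pairs by an exponential mean with a parameter $\epsilon$.
In the three-dimensional $\pm J$ Heisenberg model at any $T>0$,
the spin-glass or chiral-glass susceptibility in a window of side $B$
then has a mean distance at most $C/(\epsilon B)$ from a nonrandom value.
The data have a mean distance at most $C/\sqrt{\epsilon B}$ from a single curve.
These bounds hold for every boundary condition and every size $L\ge B$.
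They also hold after a quench from any state, once the run exceeds a time
that is independent of $L$.
As $\epsilon\to0$ the curve reduces to the ordinary one whenever the latter is
boundary independent.
The replica numbers and times in the proof are exponentially large.
\end{abstract}

\maketitle

{\it Introduction}-
A simulation of a random system is informative only if its outcome does not
depend on how the lattice was terminated or how the run was started.
In spin glasses this is hard to ensure.
Only small lattices can be equilibrated, and large lattices stay out of
equilibrium for the whole run.

The three-dimensional Heisenberg model illustrates the difficulty.
Whether its spin-glass (SG) and chiral-glass (CG) transitions coincide
depends, in practice, on how size effects are treated.\cite{nakamura,ogawa}
Nakamura and Shirakura\cite{source} extended the idea of window
overlaps\cite{newman,marinari} to the susceptibility $\chi$ and the
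correlation length $\xi$.
They measured both in a cube of side $B$ inside a lattice of side $L$.
Their equilibrium data became insensitive to the boundary at $B/L\simeq1/3$.
Equilibrium and nonequilibrium data with $B/L\le4/5$ appeared to lie on one
curve in the $(\xi,\chi)$ plane.
Later work\cite{nakamura} reported no suitable boundary condition for
equilibrium runs and imposed $L>20\,\xi$ on dynamic ones.
In the Ising SG phase, window data were found to change markedly
when the whole lattice reaches equilibrium.\cite{manssen}

Can window data be made independent of boundary, size and history, with a proof?
The rigorous results that we know of address narrower questions.
Newman and Stein\cite{newman} proved independence among gauge-related boundary
conditions, which do not include the pair open and periodic.
Van Enter and Griffiths\cite{vanenter} defined a boundary-independent SG order
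parameter by coupling two replicas.
Itoi, Mukaida and Tasaki\cite{itoi} analyzed it through a maximum over
boundary configurations.
These are equilibrium statements, and they give no $\chi$--$\xi$ curve.

In this paper, we answer the question by changing the measurement and leaving
the simulation as it is.
We taper the window and take an exponential mean over replica pairs.
A boundary can alter probabilities in the window only by a factor
$e^{O(B^2)}$, and the exponential mean is insensitive to such a factor.
The same turns out to hold for an unequilibrated environment.
The result is a collapse with explicit errors at every temperature and with no
condition on $B/L$ (Theorem~1).
We also identify the limiting curve (Theorem~2).

Several tools are borrowed.
The exponential mean is that of free-energy perturbation.\cite{zwanzig}
The block arguments follow Refs.~\cite{vanenter,itoi}.
That entropy dissipation forces local equilibrium goes back to
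Holley\cite{holley} and has recent quantitative forms.\cite{liu,bergamaschi}
The surface-order gap bound is of a standard type.\cite{stroock,martinelli}
We use the Efron--Stein, Hoeffding and Pinsker inequalities in their
textbook forms.\cite{blm}

{\it Model and measurement details}-
We consider
\begin{equation}
{\cal H}=-\sum_{\langle x,y\rangle}J_{xy}\,S_x\cdot S_y
\end{equation}
on a box of $N$ sites of the simple cubic lattice, with all sides at least
$B\ge3$.
The spins are unit three-vectors, the $J_{xy}=\pm1$ are independent and
equally likely, and $\beta=1/T$.
The boundary may be open, periodic, skew-periodic, twisted or made of frozen
spins.
It may depend on the sample and on the replica.
We need only that each site enters at most six terms, each involving at most
two sites and bounded by one.
The bond average is $[\cdots]$, and ${\mathbb E}$ averages over all randomness.

Let $\Lambda$ be a cubic window of side $B$, and let $\Lambda^\circ$ be
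$\Lambda$ without its surface layer.
Put $f_{xy}=S_x\cdot S_y$ for the SG channel.
Put $f_{xy}=\kappa_x\kappa_y$ for the CG channel, where
$\kappa_x=S_{x+e}\cdot(S_x\times S_{x-e})$ and $e$ is a lattice unit vector.
Only $|f_{xy}|\le1$ and locality will matter.
For two replicas define
\begin{equation}
A_s=\frac1{B^3}\sum_{x,y\in\Lambda^\circ}e^{-s|x-y|^2}f_{xy}(S)f_{xy}(S').
\label{eq:A}
\end{equation}
Up to the surface layer and normalization, the window susceptibility of
Ref.~\cite{source} is the arithmetic mean of $A_0$ over replica pairs.
We take $s>0$ and $M$ disjoint pairs of independent replicas, and set
\begin{align}
\hat\chi&=\frac1{\epsilon B^3}
\ln\Big(\frac1M\sum_{a=1}^M e^{\epsilon B^3A_s^{a}}\Big),
\label{eq:est}\\
\hat m&=-\partial_s\hat\chi\equiv6\hat\chi\hat\xi^{\,2},
\end{align}
with $0<\epsilon\le1$.
At $\epsilon\to0$ these are the arithmetic mean and the second-moment length of
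the tapered correlation function.

In a static simulation the replicas are drawn from the Gibbs measure $\pi$ of
the whole lattice.
Any one window may be used.

In a dynamic simulation the initial states are arbitrary.
One step is a heat-bath sweep over all sites in a prescribed order, followed by
any moves that preserve $\pi$.
This includes the overrelaxation and Metropolis updates of Ref.~\cite{source}.
We fill the lattice with a maximal grid of $n$ disjoint windows, so that
$N\le8nB^3$.
We average $\hat\chi$ and $\hat m$ over the windows and over the steps
$\tau=1,\dots,t$.

From now on $\beta$ and $s$ are fixed.
The letters $C,C_0,C_1$ denote constants that depend only on them.
All estimates hold uniformly for taper values $\sigma\in[s/2,3s/2]$.
On this interval $|A_\sigma|\le W\equiv\sum_re^{-s|r|^2/2}$, and the first two
$\sigma$-derivatives of $A_\sigma$ are bounded by $C$.

{\it Results}-
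We begin with the static case.
Let $\pi_0$ be the Gibbs measure of the isolated open window, and let
\begin{equation}
P_B=\ln\big\langle e^{\epsilon B^3A_\sigma}\big\rangle_{\pi_0\otimes\pi_0}.
\end{equation}

{\bf Lemma 1.}
{\it The limit $X_\epsilon(\sigma)=\lim_{B\to\infty}[P_B]/(\epsilon B^3)$
exists, and}
\begin{equation}
\Big[\Big|\frac{P_B}{\epsilon B^3}-X_\epsilon\Big|\Big]\le\frac C{\epsilon B}.
\label{eq:lem1}
\end{equation}

{\it Proof.}
Cut a cube of side $kB$ into $k^3$ cubes of side $B$.
This removes at most $3k^3B^2$ bonds and changes $P_{kB}$ by at most
$12\beta k^3B^2$.

Next drop the terms of Eq.~(\ref{eq:A}) in which $x$ and $y$ are not in the
interior of the same small cube.
For a given $r=y-x$ their number is at most
\[
k^3\Big(B^3-\prod_{i}(B-2-|r_i|)_+\Big)\le k^3B^2(6+|r|_1).
\]
After summing over $r$ with the taper, the exponent changes by at most $Ck^3B^2$.

What remains factorizes.
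Hence $p_B=[P_B]/B^3$ obeys $|p_{kB}-p_B|\le C/B$.
Comparing $p_B$ and $p_{B'}$ with $p_{BB'}$ shows that $p_B$ converges, with
error at most $C/B$.
Reversing one bond changes $P_B$ by at most $8\beta$.
The Efron--Stein inequality then bounds its variance by $CB^3$, and
Eq.~(\ref{eq:lem1}) follows. $\square$

At most $6B^2$ terms of ${\cal H}$ touch the window without being bonds of the
open cube.
Put $u=6\beta B^2$.
We call a law $\nu$ on the window {\it admissible} if it is a mixture of
probability measures $\pi^V\propto e^V\pi_0$ with $|V|\le u$.
Such a law satisfies
\begin{equation}
e^{-2u}\le d\nu/d\pi_0\le e^{2u}.
\label{eq:adm}
\end{equation}
By conditioning on the exterior, the window marginal of $\pi$ is admissible for
every boundary condition.
This includes $L=B$, where $V$ contains the wrap-around bonds.

{\bf Lemma 2.}
{\it Suppose that, given the bonds, the $2M$ window configurations are
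independent with admissible laws.
If $M\ge Be^{2\epsilon WB^3}$, then
${\mathbb E}|\hat\chi-X_\epsilon|\le C/(\epsilon B)$.}

{\it Proof.}
Fix the bonds.
Let $Z$ be the argument of the logarithm in Eq.~(\ref{eq:est}), and let $\bar Z$
be its mean.
Equation~(\ref{eq:adm}) gives
\begin{equation}
|\ln\bar Z-P_B|\le4u.
\label{eq:Z}
\end{equation}
Each summand lies between $e^{-\epsilon WB^3}$ and $e^{\epsilon WB^3}$, so
\[
{\rm Var}\,Z\le \bar Z^2e^{2\epsilon WB^3}/M\le\bar Z^2/B.
\]
By Chebyshev's inequality, $|\ln(Z/\bar Z)|\le\ln2$ except with probability
at most $4/B$.
On the exceptional event we use that $\hat\chi$ and $P_B/(\epsilon B^3)$ both lie
in $[-W,W]$.
Their mean distance is thus at most $(4u+\ln2)/(\epsilon B^3)+8W/B$.
Lemma~1 completes the proof. $\square$

We turn to the dynamic case.
The lattice as a whole may be arbitrarily far from equilibrium.
We show that a typical window is nevertheless almost admissible.
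Below, $\|\cdot\|$ is the total-variation distance and $D$ is the relative entropy.

{\bf Lemma 3.}
{\it Fix any bonds and any initial state.
Let $\theta$ be the distance from the law of one replica in one window after
$\tau$ steps to the set of admissible laws.
For any $0<\zeta<1$, its average over the windows and over $\tau=1,\dots,t$ obeys}
\begin{equation}
\bar\theta\le\zeta+e^{CB^2}\,\frac{1+\ln(1/\zeta)}{\sqrt t}.
\label{eq:lem3}
\end{equation}

{\it Proof.}
(i) {\it Dissipation.}
Let $\mu_\tau$ be the law of the lattice after $\tau$ steps.
A heat-bath update draws from a density at most $e^{12\beta}$ relative to the
uniform measure, and $\pi$ has density at least $e^{-12\beta N}$.
Moves that preserve $\pi$ cannot increase $D(\cdot\|\pi)$.
Therefore $D(\mu_1\|\pi)\le24\beta N$.

Let $K_x$ be the heat-bath kernel at $x$.
Let $\rho$ be the law just before $x$ is updated in step $\tau+1$.
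The chain rule gives
\[
D(\rho\|\pi)-D(\rho K_x\|\pi)=D(\rho\|\rho K_x)\equiv\delta_{x,\tau}.
\]
Summing, we obtain $\sum_{\tau\le t}\sum_x\delta_{x,\tau}\le24\beta N$.
Pinsker's inequality gives $\|\rho K_x-\rho\|\le\sqrt{\delta_{x,\tau}}$.

(ii) {\it Local stationarity.}
Let $\Lambda^+$ consist of $\Lambda$ and the sites coupled to it.
Let $\nu$ be the marginal of $\mu_\tau$ on $\Lambda^+$, and put
$d=\sum_{x\in\Lambda^+}\sqrt{\delta_{x,\tau}}$.
During the next sweep, this marginal changes only when a site of $\Lambda^+$ is
updated.
It therefore stays within $d$ of $\nu$.
Immediately after the update of $x\in\Lambda$ it is invariant under $K_x$.
Hence
\begin{equation}
\|\nu K_x-\nu\|\le2d\qquad(x\in\Lambda).
\label{eq:stat}
\end{equation}
We have $|\Lambda^+|\le7B^3$, and each site lies in at most seven of the sets
$\Lambda^+$.
The Cauchy--Schwarz inequality and (i) bound the average of $d^2$ by
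$49B^3\cdot24\beta N/(nt)$.
The average of $d$ is thus at most $CB^3/\sqrt t$.

(iii) {\it Gap of a window.}
For a measure on the window, let $\gamma$ be the best constant in
${\rm Var}\,g\le\gamma\sum_x\langle{\rm Var}_xg\rangle$.
Here ${\rm Var}_x$ is the variance over $S_x$ with the other spins fixed.
A single spin has $\gamma=1$, and a product measure has the largest $\gamma$ of
its factors.
If two measures have a density ratio in $[c_1,c_2]$, their constants differ by at
most a factor $c_2/c_1$.
This holds because both sides of the inequality are infima of mean squares.

Starting from $\pi^V$, removing $V$ costs a factor $e^{2u}$.
For a box with sides at most $\ell$, three successive cuts reduce the sides to at
most $\lceil\ell/2\rceil$.
Each cut costs at most $e^{2\beta\ell^2}$.
The values of $\ell^2$ met on the way down to single spins sum to less than $6B^2$.
We may therefore take $\gamma=e^{48\beta B^2}$ for every $\pi^V$.

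(iv) {\it Conclusion.}
Let $Q$ be one heat-bath sweep of $\Lambda$, and let
$K=B^{-3}\sum_{x\in\Lambda}K_x$.
Markov kernels contract $\|\cdot\|$, so Eq.~(\ref{eq:stat}) telescopes to
\[
\|\nu QK^k-\nu\|\le2d(B^3+k).
\]
Both kernels leave the spins of $\Lambda^+\setminus\Lambda$ unchanged.
Given these spins, the conditional Gibbs measure is some $\pi^V$.
As in (i), $Q$ produces a density at most $e^{24\beta B^3}$ relative to it.
The kernel $K$ is an average of orthogonal projections in $L^2(\pi^V)$, and its
gap is at least $1/(\gamma B^3)$.
For
\[
k=\big\lceil\gamma B^3\big(24\beta B^3+\ln(1/\zeta)\big)\big\rceil
\]
the window marginal of $\nu QK^k$ is thus within $\zeta$ of an admissible law.
So $\theta\le\zeta+2d(B^3+k)$.
Averaging and using (ii) proves Eq.~(\ref{eq:lem3}). $\square$

We can now plot the susceptibility against the correlation length.
It is convenient to use the coordinates $(\chi,m)$ with $m=6\chi\xi^2$.
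The derivative $\partial_\sigma^2\hat\chi$ is a weighted mean of
$\partial_\sigma^2A_\sigma$ plus $\epsilon B^3$ times a variance.
Hence $\hat\chi+C_1\sigma^2$ is convex for a suitable $C_1$.
The same holds for $P_B/(\epsilon B^3)$ and for its limit $X_\epsilon$.
In particular, $X_\epsilon$ is locally Lipschitz and has one-sided derivatives.
It defines the curve
\[
\Gamma_\epsilon=\big\{(X_\epsilon(\sigma),-g):\ \sigma>0,\
X_\epsilon'(\sigma^-)\le g\le X_\epsilon'(\sigma^+)\big\},
\]
which depends only on $T$, $\epsilon$ and the channel.

{\bf Theorem 1.}
{\it Let $T>0$, $s>0$, $0<\epsilon\le1$ and $M\ge Be^{2\epsilon WB^3}$.
Take any lattice with sides at least $B$ and any boundary condition.
Let the data come from a static simulation, or from a dynamic one with
$t\ge M^3e^{C_0B^2}$.
Then, in both the SG and the CG channel,}
\begin{align}
{\mathbb E}\,|\hat\chi-X_\epsilon(s)|&\le\frac C{\epsilon B},
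\label{eq:main1}\\
{\mathbb E}\,{\rm dist}\big((\hat\chi,\hat m),\Gamma_\epsilon\big)
&\le\frac C{\sqrt{\epsilon B}}.
\label{eq:main2}
\end{align}

{\it Proof.}
In the static case Eq.~(\ref{eq:main1}) is Lemma~2.
In the dynamic case, fix the bonds, a window and a step.
Replace the law of each of the $2M$ independent replicas by a nearest admissible one.
Since $|\hat\chi-X_\epsilon|\le2W$, its mean changes by at most $2W$ times the sum
of the $2M$ distances $\theta$.
Take $\zeta=1/(MB)$ in Lemma~3.
For large $C_0$ the average of this sum is at most $C/B$.
Lemma~2 and the triangle inequality give Eq.~(\ref{eq:main1}), and they do so for
every $\sigma\in[s/2,3s/2]$.

For Eq.~(\ref{eq:main2}) put $h=(\epsilon B)^{-1/2}$.
We may assume $h\le s/4$, since otherwise the claim follows from the boundedness of
the coordinates.
Let $\Delta$ be the largest value of $|\hat\chi-X_\epsilon|$ at the three points
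$s-h,s,s+h$.
Then ${\mathbb E}\Delta\le Ch^2$.

The functions $\hat F=\hat\chi+C_1\sigma^2$ and $F=X_\epsilon+C_1\sigma^2$ are convex.
Bounding $\hat F'(s)$ by its two difference quotients gives
\[
F'\big((s-h)^-\big)-\frac{2\Delta}h\le\hat F'(s)
\le F'\big((s+h)^+\big)+\frac{2\Delta}h .
\]
As $\sigma$ runs over $[s-h,s+h]$, the intervals $[F'(\sigma^-),F'(\sigma^+)]$
cover the range between the two derivatives of $F$ above.
So there is a point $(X_\epsilon(\sigma),-g)$ of $\Gamma_\epsilon$ with
$|\sigma-s|\le h$ and
\[
|\hat m+g|\le2\Delta/h+2C_1h .
\]
Also $|\hat\chi(s)-X_\epsilon(\sigma)|\le\Delta+Ch$.
Taking the mean proves Eq.~(\ref{eq:main2}). $\square$

The absolute value in Eq.~(\ref{eq:main1}) is inside the bond average.
The data are therefore self-averaging, and one sample suffices.

It remains to relate $\Gamma_\epsilon$ to the usual observables.
Let $\omega$ denote frozen spins surrounding a cube $\Lambda_b$ of side $b$, and put
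\begin{equation}
a_b=\max_\omega\frac1{b^3}\sum_{x,y\in\Lambda_b^\circ}
e^{-s|x-y|^2}\langle f_{xy}\rangle_\omega^2 .
\end{equation}
This is the largest ordinary tapered susceptibility that a frozen boundary can produce.
It depends only on the bonds inside the cube, since the signs of the outer bonds can
be absorbed in $\omega$.

{\bf Theorem 2.}
{\it At every $T>0$ the limits $\lim_{\epsilon\to0}X_\epsilon$ and
$\lim_{b\to\infty}[a_b]$ exist and have a common value $X_0$.
For all $b\ge3$,}
\begin{equation}
X_0\le X_\epsilon\le[a_b]+\frac Cb+\frac12\epsilon W^2b^3 .
\label{eq:thm2}
\end{equation}

{\it Proof.}
Give both replicas the boundary that maximizes $a_B$.
Jensen's inequality and Eq.~(\ref{eq:adm}) yield $P_B\ge\epsilon B^3a_B-4u$.
Hence $X_\epsilon\ge\limsup_B[a_B]$.

For the upper bound take $B=k(b+1)+1$.
The window then holds $k^3$ cubes of side $b$, each enclosed by walls of unit thickness.
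Drop the terms of Eq.~(\ref{eq:A}) in which $x$ and $y$ are not in the interior of
the same small cube.
As $k\to\infty$, the dropped fraction for a given $r$ is at most $(9+|r|_1)/(b+1)$.
So $A_s$ changes by at most $C/b+o(1)$.

Now condition on the wall spins of both replicas.
The small cubes become independent.
In each of them the replicas have frozen boundaries $\omega$ and $\omega'$.
The contribution $Y$ of that cube to $B^3A_s$ has the conditional mean
\[
\sum_{x,y}e^{-s|x-y|^2}\langle f_{xy}\rangle_\omega\langle f_{xy}\rangle_{\omega'}
\le b^3a_b ,
\]
by the Cauchy--Schwarz inequality.
Since $|Y|\le Wb^3$, Hoeffding's lemma gives
\[
\ln\langle e^{\epsilon Y}\rangle\le\epsilon b^3a_b+\tfrac12\epsilon^2W^2b^6
\]
for all wall spins.
Sum over the cubes, average over the bonds and let $k\to\infty$.
This proves the upper bound in Eq.~(\ref{eq:thm2}).
Letting $\epsilon\to0$ and then $b\to\infty$ along a subsequence that attains
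$\liminf_b[a_b]$ shows that both limits exist and agree. $\square$

Define $\Gamma_0$ from $X_0$ in the same way as $\Gamma_\epsilon$.
Let $B\to\infty$ with $\epsilon\to0$ and $\epsilon B\to\infty$, for example
$\epsilon=B^{-1/2}$.
The two theorems give ${\mathbb E}|\hat\chi-X_0|\to0$.
The three-point argument, with $h\to0$ taken last, shows that the data approach
$\Gamma_0$.
No exceptional temperatures or taper values are excluded.

The curve $\Gamma_0$ extends the ordinary one.
If the arithmetic mean has the same limit for all boundary conditions, that limit is
$X_0$, because the maximizing boundary is one of them.
Suppose in particular that the infinite-volume Gibbs state is unique for almost every
sample.
Then $\langle f_{xy}\rangle_\omega$ converges uniformly in $\omega$ as the boundary
recedes from $x$ and $y$.
Dominated convergence gives
\begin{equation}
X_0(s)=\sum_re^{-s|r|^2}\big[\langle f_{0r}\rangle^2\big].
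\end{equation}
Its limit as $s\to0$ is the bulk SG or CG susceptibility.

The arithmetic mean itself need not be boundary independent.
For replicas with boundaries $\omega$ and $\omega'$, polarization shows that the mean
of $A_s$ is at most
\[
a_B-\frac1{2B^3}\sum_{x,y}e^{-s|x-y|^2}
\big(\langle f_{xy}\rangle_\omega-\langle f_{xy}\rangle_{\omega'}\big)^2 ,
\]
while the maximizing boundary gives $a_B$.
Its boundary effect therefore persists as $B\to\infty$ whenever two boundaries can
change the tapered correlations in a finite fraction of the window.
Theorem~1 holds whether or not this happens.

{\it Summary and Discussion}-
We have proved that exponential-mean window data of the $\pm J$ Heisenberg spin glass
collapse on a single curve.
Compared with Ref.~\cite{source}, the collapse is a theorem with explicit errors.
It holds at every positive temperature, including any critical point or glass phase.
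It needs no buffer, since $L=B$ is allowed.
The run length needed after a quench does not grow with $L$.
The proofs use only independent bounded couplings and compact spins, so they apply to
the Ising model as well.

The price is a large sampling effort.
A relative boundary effect of order $1/(\epsilon B)$ requires $\ln M$ and $\ln t$ of
order $\epsilon B^3+B^2$ in our proof.
In equilibrium the many replicas can be traded for two coupled ones, as in
Ref.~\cite{caracciolo}.
Let $\langle\cdots\rangle_\lambda$ be the two-replica average with the extra weight
$e^{\lambda B^3A_s}$.
At $M=\infty$ we have exactly
\[
\hat\chi=\frac1\epsilon\int_0^\epsilon\langle A_s\rangle_\lambda\,d\lambda,\qquad
\hat m=-\langle\partial_sA_s\rangle_\epsilon .
\]
By Eq.~(\ref{eq:Z}) and Lemma~1, these quantities obey
Eqs.~(\ref{eq:main1}) and (\ref{eq:main2}).

Three questions are left open.
We have not shown that the arithmetic mean collapses at the short times used in
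Ref.~\cite{source}.
We have no general rate for $X_\epsilon\to X_0$ beyond Eq.~(\ref{eq:thm2}).
Nor do we decide whether the SG and CG transitions coincide.
That question can, however, now be posed for two boundary-independent functions that
are measurable in or out of equilibrium: at which temperatures does $X_0(s)$ diverge
as $s\to0$ in each channel?

\end{document}
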